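\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryA1}{Corollary A1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem*{answer}{Answer}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
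\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}

\title{Modularity of sparse systems\\ of mod $p$ Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We prove Khare's conjecture on compatible systems of mod $p$ Galois representations for odd two-dimensional systems over $\Q$ whose Frobenius eigenvalues are integral and of polynomial size. No lift to characteristic zero is assumed, and no condition is imposed at $p$. The representations need only be given at a set of primes of positive density. If their conductors are bounded, then $x^{1/2+\varepsilon}$ of the primes up to $x$ are enough.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Khare-Compatible}, Khare conjectured that a family of mod $p$ Galois representations, one for each $p$, comes from a motive as soon as its members share their Frobenius polynomials. He proved this for one-dimensional representations. The members of the family are not assumed to lift to characteristic zero, and nothing is assumed about the mod $p$ representation on inertia at $p$.

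Some of the predictions of the conjecture concern the Frobenius eigenvalues: up to a twist, they should be algebraic integers of the size allowed by the Weil conjectures. Others concern the representations: they should lift, have bounded conductor, and occur in geometry. We show that, for odd two-dimensional representations of $\Gal(\overline\Q/\Q)$, a weak form of the predictions about eigenvalues implies all the rest. Most members of the family can even be discarded.

By Serre's conjecture, now a theorem, each member is modular on its own. The difficulty is that its weight can be as large as $p^2$. We control these weights by playing the congruences at many primes against the archimedean size of the eigenvalues.

\subsection{}
We fix a number field $K\subset\C$, with ring of integers $\cO$. If $\fp$ is a prime of $K$, then $p$ always denotes its residue characteristic and $\F_\fp$ its residue field. We write $\omega$ for the mod $p$ cyclotomic character and $\Frob_\ell$ for an arithmetic Frobenius element at a prime $\ell$. For a set $\cP$ of primes of $K$ we put
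\[
\pi_\cP(x)=\#\{\fp\in\cP : p\le x\}.
\]
An \emph{eigenform} is a non-zero holomorphic modular form of positive integral weight on some $\Gamma_1(N)$, cuspidal or not, which has a nebentypus and is an eigenvector of $T_\ell$ for all $\ell\nmid N$.

\begin{definition}\label{def:system}
A \emph{system} consists of an infinite set $\cP$ of primes of $K$, a finite set $S$ of rational primes, polynomials $X^2-a_\ell X+d_\ell\in K[X]$ for the primes $\ell\notin S$, and continuous, odd, semisimple representations
\[
\bar\rho_\fp:\Gal(\overline\Q/\Q)\to\GL_2(\overline\F_\fp)\qquad(\fp\in\cP).
\]
For $\ell\notin S\cup\{p\}$ we require that $\bar\rho_\fp$ be unramified at $\ell$ and, if $a_\ell$ and $d_\ell$ are $\fp$-integral, that
\[
\det\bigl(X-\bar\rho_\fp(\Frob_\ell)\bigr)\equiv X^2-a_\ell X+d_\ell \bmod \fp .
\]
\end{definition}

\subsection{}
We consider three properties of a system.
\begin{itemize}
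\item It has \emph{bounded conductor} if the prime-to-$p$ Artin conductors of the $\bar\rho_\fp$ are bounded.
\item It is \emph{moderate} if there are integers $m$ and $\alpha$ such that, for all but finitely many $\ell$, the numbers $\ell^ma_\ell$ and $\ell^{2m}d_\ell$ are algebraic integers whose complex conjugates all have absolute value at most $\ell^\alpha$.
\item It is \emph{modular} if there are an integer $e$ and an eigenform $g$, of weight $\kappa$, nebentypus $\epsilon$ and eigenvalues $a_\ell(g)$, such that
\[
a_\ell=\ell^e a_\ell(g),\qquad d_\ell=\epsilon(\ell)\ell^{2e+\kappa-1}
\]
for all but finitely many $\ell$.
\end{itemize}
Modular systems are clearly moderate. In the present setting, where the motives are expected to be those of modular forms, the conjecture of \cite{Khare-Compatible} takes the following shape.

\begin{conjecture}\label{conj:khare}
A system for which $\cP$ contains all but finitely many primes of $K$ is modular.
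\end{conjecture}

\subsection{}
The one-dimensional case in \cite{Khare-Compatible} rests on class field theory and Kummer theory. Its $p$-adic ancestor is the theorem that rational abelian semisimple representations are locally algebraic \cite{Serre-Abelian,Henniart}.

In dimension two there is a well-known way to pass from modularity modulo infinitely many primes to modularity in characteristic zero. It is due to Serre \cite[Section 4]{Serre-Duke} and was developed by Ribet \cite{Ribet} and Khare \cite{Khare-WeightOne}. It requires a bound on the weights of the $\bar\rho_\fp$. For instance, in the theorem of Khare and Wintenberger on compatible systems \cite[Part I, Theorem 10.1]{KW}, that bound comes from $p$-adic lifts which are crystalline with fixed Hodge--Tate weights. Results towards the Fontaine--Mazur conjecture, such as \cite{Pan,Zhang,Thorne}, also begin with a $p$-adic representation that is de Rham or Hodge--Tate. Definition \ref{def:system} supplies none of these inputs.

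\subsection{}
Our first theorem proves Conjecture \ref{conj:khare} for moderate systems, with a weaker hypothesis on $\cP$.

\begin{theoremA}[Theorem \ref{thm:density}]
Suppose that $\pi_\cP(x)\gg x/\log x$ for large $x$. Then a system is modular if and only if it is moderate.
\end{theoremA}

\begin{corollaryA1}
Consider a moderate system with $\pi_\cP(x)\gg x/\log x$. Then the $\bar\rho_\fp$ are the semisimplified reductions of a compatible system of $p$-adic representations, defined at all primes, and their conductors are bounded. If one $\bar\rho_\fp$ is irreducible, then for all but finitely many $\ell$ the roots of $X^2-a_\ell X+d_\ell$ are Weil numbers of a weight independent of $\ell$.
\end{corollaryA1}

\begin{proof}
Let $g$ and $e$ be given by Theorem A. By the theorems of Chebotarev and Brauer--Nesbitt, each $\bar\rho_\fp$ is the semisimplified reduction of the $e$-th Tate twist of the representation attached to $g$ \cite{Deligne,DeligneSerre}. Its conductor divides the level of $g$ \cite{Carayol}. If some $\bar\rho_\fp$ is irreducible then $g$ is cuspidal, and the last assertion is the Ramanujan--Petersson conjecture for $g$, proved in \cite{Deligne,DeligneSerre}.
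\end{proof}

\subsection{}
Positive density is used only to find enough primes at which the conductor is bounded. We deduce Theorem A from the following result.

\begin{theoremB}[Theorem \ref{thm:sparse}]
Suppose that $\delta>1/2$ and that $\pi_\cP(x)\ge x^\delta$ for large $x$. Then every moderate system of bounded conductor is modular.
\end{theoremB}

\subsection{}
The central step works with far fewer primes. Each $\bar\rho_\fp$ is the twist by $\omega^{i_\fp}$ of the representation attached to an eigenform of some weight $2\le\kappa_\fp\le p+1$ (see Section \ref{subsec:serre}). The case $i_\fp\approx p/2$, for example, corresponds to a mod $p$ form of weight of order $p^2$.

\begin{theoremC}[Theorem \ref{thm:twists}]
Suppose that $\pi_\cP(x)\ge(\log x)^4$ for large $x$. For a moderate system of bounded conductor there is an integer $b$ such that each $i_\fp$ and each $\kappa_\fp$ is congruent modulo $p-1$ to an integer in $[-b,b]$.
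\end{theoremC}

Here is the idea. We form the series $f=\sum a_nq^n$ and put $\theta=q\,d/dq$. A pigeonhole argument produces a differential equation for $f$ modulo the small primes of $\cP$. Because the $a_n$ are small, the equation holds exactly. This kind of argument goes back to the work of Perelli and Zannier on integer sequences that are recurrent modulo primes \cite{PerelliZannier}.

Modulo a large prime $\fp$, we then differentiate the equation with respect to the Eisenstein series $E_2$. Up to a scalar that depends on $i_\fp$ and $\kappa_\fp$, this operation acts on $f$ as $\theta^{-1}$. Unless one of these scalars vanishes, we obtain algebraic relations among the series $\theta^{-j}f$, and their denominators rule this out.

Theorem C reduces the weights from order $p^2$ to order $p$. A second pigeonhole argument then shows that $f$ is algebraic over the field of quasimodular forms. We finish with the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT}.

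\subsection{}
We do not prove that every system as in Conjecture \ref{conj:khare} is moderate. By Theorem A, this is exactly what remains of that conjecture. Our arguments use $q$-expansions throughout, and they say nothing about even representations or about higher dimensions.

\section{Congruences and linear relations}\label{sec:relations}

In this section we prove the lemma that turns congruences into identities. We apply it to the determinant, and then recall what we need about modular forms mod $p$. Until Section \ref{subsec:conductors} we fix a moderate system of bounded conductor with $\pi_\cP(x)\ge(\log x)^4$ for large $x$.

\subsection{}\label{subsec:normalize}
We may twist the system by a fixed power of the cyclotomic character, enlarge $S$, and remove finitely many primes from $\cP$. None of this affects our hypotheses or conclusions. So we assume that $a_\ell,d_\ell\in\cO$ for all $\ell\notin S$. We also assume that $S$ is the set of prime divisors of an integer $N_0$, that $N_0$ is divisible by $6$ and by all the conductors, and that no $\fp\in\cP$ divides $N_0$.

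For $\ell\in S$ put $a_\ell=d_\ell=0$, and define $a_n\in\cO$ by
\[
\sum_{n\ge1}a_nn^{-s}=\prod_\ell\left(1-a_\ell\ell^{-s}+d_\ell\ell^{-2s}\right)^{-1}.
\]
Write $\|c\|$ for the largest absolute value of a complex conjugate of $c\in K$. After increasing $\alpha$, we have $\|a_n\|\le n^\alpha$ and $\|d_\ell\|\le\ell^\alpha$ for all $n$ and $\ell$.

Note that $d_\ell\ne0$ for $\ell\notin S$, since $d_\ell$ reduces to a determinant. Also $a_\ell\ne0$ for infinitely many $\ell$: for a fixed $\fp\in\cP$, infinitely many $\ell$ have $\bar\rho_\fp(\Frob_\ell)=1$.

\subsection{}
Put
\[
\psi(x)=\sum_{\fp\in\cP,\ p\le x}\log\#\F_\fp .
\]
Then $\psi(x)\ge\pi_\cP(x)$. In the next lemma all the data depend on a parameter $y$, and $o(\cdot)$ refers to $y\to\infty$.

\begin{lemma}\label{lemma:pigeonhole}
Suppose that for each large integer $y$ we are given vectors $\Phi_1,\dots,\Phi_\nu\in\cO[\![q]\!]^r$ and a strictly increasing function $s:\Z_{\ge y}\to\Z_{>0}$ with the following properties.
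\begin{enumerate}
\item[(a)] Let $z\ge y$, and let $\fp\in\cP$ have $p\le z$. If a component of a $\Z$-linear combination of the $\Phi_\lambda$ vanishes modulo $(\fp,q^{s(z)})$, then it vanishes modulo $\fp$.
\item[(b)] We have $r\,s(y)=o(\nu)$ and $\log\nu=o(\psi(y))$.
\item[(c)] Uniformly in $z\ge y$, every coefficient $c$ of index less than $s(z+1)$ in a component of some $\Phi_\lambda$ satisfies $\log(1+\|c\|)=o(\psi(z))$.
\end{enumerate}
Then $\Phi_1,\dots,\Phi_\nu$ are linearly dependent over $\Z$ when $y$ is large.
\end{lemma}

\begin{proof}
Let $H=\lceil\exp(rs(y)\psi(y)/\nu)\rceil$. By (b), $\log H=o(\psi(y))$. Consider the $(H+1)^\nu$ linear combinations of the $\Phi_\lambda$ with coefficients in $\{0,\dots,H\}$. Their reductions modulo $(\fp,q^{s(y)})$, for all $\fp\in\cP$ with $p\le y$ at once, take at most $\exp(rs(y)\psi(y))$ values. Two of them therefore agree. By (a), their difference is a non-trivial combination $\Phi$, with coefficients at most $H$ in absolute value, which vanishes modulo all these $\fp$.

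Suppose that a component of $\Phi$ is non-zero, with leading term $cq^n$. Let $z\ge y$ be the least integer with $n<s(z+1)$. We claim that every $\fp\in\cP$ with $p\le z$ divides $c$. If $z=y$ this holds by construction. If $z>y$ then $n\ge s(z)$, and it follows from (a). Taking the norm of $c$ gives
\[
\psi(z)\le[K:\Q]\log\|c\|\le[K:\Q]\bigl(\log\nu+\log H+o(\psi(z))\bigr)=o(\psi(z)),
\]
which is false for large $y$.
\end{proof}

\subsection{}
Our first application is to the determinant. When $\cP$ contains almost all primes, it is a special case of the main theorem of \cite{Khare-Compatible}.

\begin{proposition}\label{prop:det}
There are an integer $k\ge1$ and a Dirichlet character $\epsilon$ such that $d_\ell=\epsilon(\ell)\ell^{k-1}$ for all but finitely many $\ell$.
\end{proposition}

\begin{proof}
Let $n\mapsto u_n$ be the completely multiplicative function with $u_\ell=\ell d_\ell$, and put $u_0=0$. The conductor of the Dirichlet character $\det\bar\rho_\fp$ divides $N_0p$, and $u_n\equiv0\bmod\fp$ if $(n,N_0p)>1$. So $u_n\bmod\fp$ has period $N_0p$. We apply Lemma \ref{lemma:pigeonhole} to the series $\sum_{n\ge0}u_{n+\lambda}q^n$ for $1\le\lambda\le y^2$, with $r=1$ and $s(z)=N_0z$. The logarithms in (c) are $O(\log z)$. We conclude that $\sum u_nq^n$ is a rational function.

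This series converges on the open unit disc at every place of $K$. By Kronecker's theorem its poles are roots of unity. Hence there are a multiple $N_1$ of $N_0$ and a polynomial $Q$ such that $u_n=Q(n)$ for all large $n\equiv1\bmod N_1$. We have $Q\ne0$ and $Q(XY)=Q(X)Q(Y)$, so $Q=X^k$. Thus $\epsilon(n)=u_n/n^k$ is completely multiplicative and equals $1$ for all large $n\equiv1\bmod N_1$. It is therefore a Dirichlet character on the integers prime to $N_1$. Finally $k\ge1$ because the $d_\ell$ are integral.
\end{proof}

We replace $N_0$ by $N_1$, and adjust $S$, $\cP$ and the $a_n$ as in Section \ref{subsec:normalize}. We then set $N=N_0^3$ and
\[
f_j=\sum_{n\ge1}n^ja_nq^n\in K[\![q]\!]\qquad(j\in\Z).
\]

\subsection{}\label{subsec:modp}
Let $\fp\in\cP$, and let $M_w$ be the space of Katz modular forms of weight $w$ on $X_1(N)$ over $\overline\F_\fp$. The Eisenstein series $E_2,E_4,E_6,\dots$ are normalized to have constant term $1$. We use the following standard facts \cite{Katz,SwinnertonDyer}.
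\begin{itemize}
\item We have $M_w=0$ for $w<0$. A non-zero element of $M_w$ has a $q$-expansion of order at most $N^2w$, because the Hodge bundle has degree at most $N^2$.
\item The Hasse invariant $A\in M_{p-1}$ has $q$-expansion $1$. The reduction $B\in M_{p+1}$ of $E_{p+1}$ has $q$-expansion $E_2$. The forms $A$ and $B$ have no common zero.
\end{itemize}
Multiplying by powers of $A$ gives the bound that we will use to verify Lemma \ref{lemma:pigeonhole}(a).

\begin{lemma}\label{lemma:sturm}
Consider finitely many mod $\fp$ forms whose weights are at most $w$ and are congruent to each other modulo $p-1$. A non-zero linear combination of their $q$-expansions has order at most $N^2w$.
\end{lemma}

\subsection{}\label{subsec:serre}
For each $\fp\in\cP$ there are integers
\[
0\le i_\fp\le p-2,\qquad 2\le\kappa_\fp\le p+1
\]
such that $\omega^{-i_\fp}\otimes\bar\rho_\fp$ arises from a normalized eigenform of weight $\kappa_\fp$ and level dividing $N_0$. Indeed, suppose first that $\bar\rho_\fp$ is irreducible. Then it has a twist by a power of $\omega$ whose Serre weight lies in this range \cite[Section 2]{Serre-Duke}. That twist arises from a newform of its Serre weight and conductor, by Serre's conjecture \cite{KW,Kisin}. If $\bar\rho_\fp$ is reducible, write it as $\omega^{i}\otimes(\chi_1\oplus\chi_2\omega^{\kappa-1})$, with $3\le\kappa\le p+1$ and with $\chi_1,\chi_2$ unramified at $p$. Oddness gives $\chi_1\chi_2(-1)=(-1)^\kappa$, so we may use the Eisenstein series of weight $\kappa$ attached to the Teichm\"uller lifts of $\chi_1$ and $\chi_2$.

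We fix such a choice for each $\fp$. Let $g_\fp$ be obtained from the eigenform by deleting the terms $q^n$ with $(n,N_0)>1$, including the constant term. It is a form of level $N$ with integral coefficients \cite[Lemma 4.6.5]{Miyake}. Modulo a prime above $\fp$ we have
\begin{align}
\theta^{i_\fp+j}g_\fp&\equiv f_j &&\text{if $j\ge1$},\label{eqn:positive}\\
\theta^{i_\fp+j}g_\fp&\equiv f_j\bmod q^p &&\text{if $j\ge-i_\fp$}.\label{eqn:negative}
\end{align}
In \eqref{eqn:positive}, the coefficients of index divisible by $p$ vanish on both sides, so no information about $a_p$ is needed. Comparing determinants at a prime $\ell\equiv1\bmod N$ which is a primitive root mod $p$, we also get
\begin{equation}\label{eqn:weight}
\kappa_\fp+2i_\fp\equiv k\bmod p-1.
\end{equation}

\section{Quasimodular forms and bounded twists}\label{sec:twists}

This section contains the proof of Theorem C.

\subsection{}
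We first show that the series $f_j$ with $j$ very negative are unrelated.

\begin{lemma}\label{lemma:independent}
The series $f_j$ with $j<-\alpha$ are algebraically independent over every field containing $K$.
\end{lemma}

\begin{proof}
By linear algebra it suffices to work over $K$. Suppose that $R\ne0$ is a polynomial over $\cO$ in variables $X_j$, $j<-\alpha$, with $R(f)=0$. Here $R(f)$ is the result of substituting $f_j$ for $X_j$. Choose $R$ of least total degree. Put $R_j=\partial R/\partial X_j$, and let $j_0$ be the least index that occurs in $R$. Then $R_{j_0}(f)\ne0$. Let $\gamma_j\in K$ be the coefficient of $q^n$ in $R_j(f)$, where $n$ is chosen so that $\gamma_{j_0}\ne0$.

Let $\ell>n$ be prime. We can write
\[
f_j\equiv\phi_j+\ell^ja_\ell q^\ell\bmod q^{2\ell},
\]
where $\phi_j$ is a polynomial with $\ell$-integral coefficients. Taylor's formula gives
\[
0\equiv R(\phi)+a_\ell q^\ell\sum_j\ell^jR_j(f)\bmod q^{2\ell}.
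\]
The coefficient of $q^{\ell+n}$ shows that $a_\ell\sum_j\ell^j\gamma_j$ is $\ell$-integral. For large $\ell$, every $\gamma_j$ is integral and $\gamma_{j_0}$ is a unit at all primes above $\ell$. So $\ell^{j_0}a_\ell\in\cO$. But $\|\ell^{j_0}a_\ell\|<1$, and hence $a_\ell=0$ for all large $\ell$. This contradicts Section \ref{subsec:normalize}.
\end{proof}

\subsection{}\label{subsec:formal}
We recall some facts about quasimodular forms \cite[Section 5]{Zagier}. Put $Y=E_2/12$. If $g$ is modular of weight $\kappa$, then $\theta g-\kappa Yg$ is modular of weight $\kappa+2$, and $\theta Y=Y^2-E_4/144$. So $\theta^ng$ is a polynomial in $Y$ of degree at most $n$, with modular coefficients. These coefficients are $p$-integral if $g$ is, since $p\ge5$. One checks by induction that
\begin{equation}\label{eqn:lowering}
\frac{d}{dY}\,\theta^ng=n(\kappa+n-1)\,\theta^{n-1}g .
\end{equation}

Now fix $\fp$, let $M=\bigoplus_wM_w$, and regard $Y$ as an indeterminate of weight $2$. Reducing the polynomial that represents $\theta^ng_\fp$ gives a homogeneous element $G_n\in M[Y]$ of weight $\kappa_\fp+2n$. By the $q$-expansion of an element of $M[Y]$ we mean the series obtained by setting $Y=E_2/12$. Substituting $Y=B/12A$ in $A^nG_n$ shows that
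\begin{equation}\label{eqn:filtration}
\text{$\theta^ng_\fp$ reduces to the $q$-expansion of a form of weight $\kappa_\fp+n(p+1)$.}
\end{equation}

In characteristic $p$, a homogeneous element of $M[Y]$ is not determined by its $q$-expansion: consider $12AY-B$. So an identity between $q$-expansions cannot in general be differentiated with respect to $Y$. The next lemma limits this failure.

\begin{lemma}\label{lemma:multiplicity}
Let $1\le\mu<p$, and let $F\in M[Y]$ be homogeneous of weight $w<\mu(p-1)$. If $d^mF/dY^m$ has zero $q$-expansion for $0\le m<\mu$, then $F=0$.
\end{lemma}

\begin{proof}
Suppose that $F\ne0$, and let $h$ be its leading coefficient as a polynomial in $Y$. Let $x$ be a zero of $A$, and trivialize the Hodge bundle near $x$. Then $F$ becomes a polynomial over the local ring $\cO_x$ of $X_1(N)$ at $x$. A meromorphic form with zero $q$-expansion is zero, so $B/12A$ is a root of $F$ of multiplicity at least $\mu$. The polynomial $12AY-B$ is primitive, because $B(x)\ne0$. By Gauss's lemma $(12AY-B)^\mu$ divides $F$ in $\cO_x[Y]$, and so $A^\mu$ divides $h$ in $\cO_x$.

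This holds for every zero $x$ of $A$. Thus $h/A^\mu$ is a non-zero holomorphic form of weight at most $w-\mu(p-1)<0$, which is impossible.
\end{proof}

\subsection{}
We next write \eqref{eqn:lowering} in a way that does not depend on $\fp$. On the polynomial ring $\Z[U,V][X_j:j\in\Z]$, let $\partial$ be the $\Z[U,V]$-linear derivation with
\[
\partial X_j=(U+j)(V+j)X_{j-1}.
\]
For each $\fp\in\cP$ let $\iota_\fp$ be the ring homomorphism to $M[Y]$ given by
\[
U\mapsto i_\fp,\qquad V\mapsto i_\fp+\kappa_\fp-1,\qquad X_j\mapsto G_{i_\fp+j},
\]
where $G_n=0$ for $n<0$. By \eqref{eqn:lowering},
\begin{equation}\label{eqn:intertwine}
\iota_\fp\circ\partial=\frac{d}{dY}\circ\iota_\fp .
\end{equation}

\begin{proposition}\label{prop:formal-relation}
There are an integer $L\ge1$ and a non-zero polynomial $P\in\Z[X_{4L},\dots,X_{5L}]$ such that $\iota_\fp(P)=0$ for all but finitely many $\fp\in\cP$.
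\end{proposition}

\begin{proof}
Let $y$ be large and put $L=\lceil4\log_2y\rceil$. There are $\binom{2L}{L}$ monomials $X_{j_1}\cdots X_{j_L}$ with all indices in $[4L,5L]$, and the sum of the indices takes $L^2+1$ values. So we can choose $\nu=2^L\ge y^4$ distinct monomials $P_1,\dots,P_\nu$ of this kind, all with the same index sum $\sigma$.

For $0\le m<4L$ write
\[
\partial^mP_\lambda=\sum_{0\le a,c<4L}U^aV^c\,P_{\lambda,m,a,c}.
\]
Each $P_{\lambda,m,a,c}$ is a $\Z$-linear combination of monomials of degree $L$ and index sum $\sigma-m$ in $X_1,\dots,X_{5L}$. Only positive indices occur, because $m<4L$. The absolute values of its coefficients add up to at most $(L(5L+1)^2)^{4L}$. We apply Lemma \ref{lemma:pigeonhole} to the vectors
\[
\Phi_\lambda=\bigl(P_{\lambda,m,a,c}(f)\bigr)_{m,a,c}\in\cO[\![q]\!]^r,\qquad r=(4L)^3,
\]
with $s(z)=4N^2Lz^2+1$.

Let us check the hypotheses. By \eqref{eqn:positive}, \eqref{eqn:weight} and \eqref{eqn:filtration}, for $j\ge1$ the series $f_j$ reduces to a form whose weight is at most $(p+1)(p+j)$ and is congruent to $k+2j$ modulo $p-1$. So the monomials in a given component reduce to forms of congruent weights. If $p\le z$, these weights are at most $L(z+1)(z+5L)\le4Lz^2$. Lemma \ref{lemma:sturm} now gives (a). We have $rs(y)=O(y^2(\log y)^4)$ and $\log\nu=O(\log y)$, which gives (b). Finally, the $n$-th coefficient $\gamma$ of a product of $L$ series from $f_1,\dots,f_{5L}$ has $\|\gamma\|\le n^{L(\alpha+5L+1)}$. The logarithms in (c) are therefore $O(L^2\log z)=O((\log z)^3)$, as required.

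Fix a large $y$. The lemma gives a non-zero $\Z$-linear combination $P$ of the $P_\lambda$ such that
\[
(\partial^mP)(f)=0\quad\text{in $\cO[U,V][\![q]\!]$}\qquad(0\le m<4L).
\]
By \eqref{eqn:positive} and \eqref{eqn:intertwine}, the derivatives $d^m\iota_\fp(P)/dY^m$ have zero $q$-expansion for $0\le m<4L$. The element $\iota_\fp(P)$ is homogeneous of weight
\[
L(\kappa_\fp+2i_\fp)+2\sigma\le3L(p-1)+10L^2 .
\]
This is less than $4L(p-1)$ once $p>10L+1$, and then $\iota_\fp(P)=0$ by Lemma \ref{lemma:multiplicity}.
\end{proof}

\subsection{}
We constructed $P$ by imposing conditions on finitely many derivatives, all involving series with integral coefficients. The conclusion $\iota_\fp(P)=0$ can be differentiated any number of times, and this brings in the series of Lemma \ref{lemma:independent}.

\begin{theorem}\label{thm:twists}
There is an integer $b\ge0$ such that, for every $\fp\in\cP$, both $i_\fp$ and $\kappa_\fp$ are congruent modulo $p-1$ to integers in $[-b,b]$.
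\end{theorem}

\begin{proof}
Put $u_\fp=i_\fp$ and $v_\fp=i_\fp+\kappa_\fp-1$. We claim that there is a $b_0$ such that, for every $\fp$, at least one of $u_\fp$ and $v_\fp$ is congruent modulo $p$ to an integer in $[-b_0,b_0]$. The claim implies the theorem. Indeed $0\le u_\fp,v_\fp<2p$, so one of them is congruent modulo $p-1$ to a bounded integer. By \eqref{eqn:weight} their sum is $k-1$ modulo $p-1$, so the other is as well.

Suppose that the claim fails. For each $n\ge1$ choose $\fp_n\in\cP$ for which it fails with $b_0=n$. Then $p_n$ and $i_{\fp_n}$ tend to infinity. Let $\Omega$ be a non-principal ultraproduct of the fields $\F_{\fp_n}$. It is a field containing $K$. The sequences $(u_{\fp_n})$ and $(v_{\fp_n})$ define elements $u,v\in\Omega$, neither of which lies in $\Z$. We specialize $(U,V)$ to $(u,v)$, and so regard $\partial$ as a derivation of $\Omega[X_j:j\in\Z]$.

Let $P$ be as in Proposition \ref{prop:formal-relation}, and fix $m\ge0$. By \eqref{eqn:intertwine}, $\iota_{\fp_n}(\partial^mP)=0$ for large $n$. For large $n$, moreover, \eqref{eqn:negative} applies to every variable occurring in $\partial^mP$. Passing to the ultraproduct one coefficient at a time, we obtain
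\begin{equation}\label{eqn:all-derivatives}
(\partial^mP)(f)=0\quad\text{in $\Omega[\![q]\!]$}\qquad\text{for all $m\ge0$.}
\end{equation}

Consider the homomorphism of $\Omega$-algebras
\[
T:\Omega[X_j:j\in\Z]\to\Omega[\![q,t]\!],\qquad T(R)=\sum_{m\ge0}(\partial^mR)(f)\,\frac{t^m}{m!}.
\]
It carries $\partial$ to $d/dt$, and $T(P)=0$ by \eqref{eqn:all-derivatives}. Put $\Psi=T(X_{5L})$. Since $u,v\notin\Z$, the $m$-th derivative of $\Psi$ with respect to $t$ is a non-zero scalar multiple of $T(X_{5L-m})$. Thus $T(P)=0$ is a non-trivial algebraic differential equation for $\Psi$ with coefficients in $\Omega$.

In characteristic zero, a solution of such an equation and its derivatives generate a field of finite transcendence degree. So the elements $T(X_j)$ with $j<-\alpha$ are algebraically dependent over $\Omega$. Setting $t=0$ shows that the same is true of the $f_j$ with $j<-\alpha$. This contradicts Lemma \ref{lemma:independent}.
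\end{proof}

\section{Algebraicity and modularity}\label{sec:modularity}

We now prove Theorem B and deduce Theorem A. Until Section \ref{subsec:conductors} we assume in addition that $\pi_\cP(x)\ge x^\delta$ for large $x$, where $\delta>1/2$.

\subsection{}
Let $b$ be as in Theorem \ref{thm:twists}, and put $F=f_{b+1}$ and $w=k+2b+2$. A polynomial in $Z_2,Z_4,Z_6,Z$ is called \emph{isobaric} if it is homogeneous when these variables are given the weights $2,4,6,w$.

\begin{proposition}\label{prop:algebraic}
There is a non-zero isobaric polynomial $R$ over $\Z$ with $R(E_2,E_4,E_6,F)=0$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:twists}, for each $\fp$ there is an $n$ with $1\le n\le2b+1$ and $n\equiv i_\fp+b+1\bmod p-1$. By \eqref{eqn:positive} we have $F\equiv\theta^ng_\fp$. So by \eqref{eqn:weight} and \eqref{eqn:filtration}, $F$ reduces to a form whose weight is at most $w(p+1)$ and is congruent to $w$ modulo $p-1$. It follows that a monomial of weight $D$ in $E_2,E_4,E_6,F$ reduces to a form whose weight is at most $D(p+1)$ and is congruent to $D$.

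Choose $\beta$ with $1/2<\beta<\delta$, and let $D$ be the least multiple of $12w$ exceeding $y^\beta$. We apply Lemma \ref{lemma:pigeonhole} to the monomials of weight $D$, with $r=1$ and $s(z)=2N^2Dz+1$. Condition (a) follows from Lemma \ref{lemma:sturm}. The number of monomials is $\nu\asymp D^3$, so (b) holds because $\beta>1/2$. The four series have polynomially bounded coefficients, so the logarithms in (c) are $O(D\log z)$. This is $o(\psi(z))$ because $\beta<\delta$.
\end{proof}

\subsection{}
The series $E_2,E_4,E_6$ are algebraically independent over $\C$. Let $\cQ$ be the algebraic closure of $\C(E_2,E_4,E_6)$ in the field of Puiseux series in $q$. There are unique $\C$-linear derivations $\partial_Y$ and $W$ of $\cQ$ with
\[
\partial_YE_2=12,\qquad\partial_YE_4=\partial_YE_6=0,\qquad WE_n=nE_n\quad(n=2,4,6).
\]
They satisfy $[W,\partial_Y]=-2\partial_Y$. They are linearly independent over $\cQ$, and both kill $J=E_4^3/\Delta$. So their common kernel is algebraic over $\C(J)$.

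Choose $R$ in Proposition \ref{prop:algebraic} of least degree in $Z$. This degree is positive, and $\partial R/\partial Z$ does not vanish at $(E_2,E_4,E_6,F)$. Thus $F\in\cQ$, the field $K(E_2,E_4,E_6,F)$ is stable under $\partial_Y$, and Euler's identity gives $WF=wF$.

As usual, define operators on $\C(\!(q)\!)$ by $U_\ell\sum c_nq^n=\sum c_{\ell n}q^n$ and $V_\ell\sum c_nq^n=\sum c_nq^{\ell n}$. The definition of the $a_n$ says that $\phi=f_j$ satisfies
\begin{equation}\label{eqn:hecke}
U_\ell\phi+\ell^{2j}d_\ell V_\ell\phi=\ell^ja_\ell\phi\qquad\text{for all primes $\ell$.}
\end{equation}

\begin{lemma}\label{lemma:descend}
If $f_j\in\cQ$, then $\partial_Yf_j$ is a scalar multiple of $f_{j-1}$.
\end{lemma}

\begin{proof}
Write $q=e^{2\pi i\tau}$. For rational numbers $a>0$ and $c$, the substitution $\tau\mapsto a\tau+c$ defines an automorphism $\varsigma$ of the field of Puiseux series. The series $\varsigma E_4$, $\varsigma E_6$ and $\varsigma E_2-a^{-1}E_2$ are modular forms on a congruence subgroup. So they are algebraic over $\C(E_4,E_6)$ and are killed by $\partial_Y$. It follows that $\varsigma\cQ\subset\cQ$. It also follows that $\partial_Y\varsigma=a^{-1}\varsigma\partial_Y$ on $E_2,E_4,E_6$, and hence on $\cQ$.

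The field $\cQ\cap\C(\!(q)\!)$ is stable under $\partial_Y$, since $\partial_Y\phi\in\C(E_2,E_4,E_6,\phi)$ for all $\phi\in\cQ$. On this field we obtain
\[
\partial_YU_\ell=\ell\,U_\ell\partial_Y,\qquad\partial_YV_\ell=\ell^{-1}V_\ell\partial_Y .
\]
So the Laurent series $\partial_Yf_j=\sum c_nq^n$ satisfies \eqref{eqn:hecke} with $j-1$ in place of $j$. These equations force $c_{\pm n}=n^{j-1}a_nc_{\pm1}$ for $n\ge1$. Infinitely many $a_n$ are non-zero, so $c_{-1}=0$. The equation for any $\ell\in S$ gives $c_0=0$. Hence $\partial_Yf_j=c_1f_{j-1}$.
\end{proof}

\subsection{}
We will use the following theorem of Calegari, Dimitrov and Tang.

\begin{theorem}[\cite{CDT}]\label{thm:cdt}
Let $h\in\Z[\![q]\!]$ be holomorphic on the upper half plane, modular of integral weight for a subgroup of finite index in $\SL_2(\Z)$, and meromorphic at the cusps. Then $h$ is modular for a congruence subgroup.
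\end{theorem}

\begin{theorem}\label{thm:sparse}
A moderate system of bounded conductor is modular if $\pi_\cP(x)\ge x^\delta$ for some $\delta>1/2$ and all large $x$.
\end{theorem}

\begin{proof}
The field $\cQ$ has transcendence degree three over $\C$. By Lemma \ref{lemma:independent}, it cannot contain all the $f_j$ with $j\le b+1$. Apply Lemma \ref{lemma:descend} repeatedly, starting from $F$. We reach an integer $e$ such that $g=f_{-e}$ is a non-zero multiple of $\partial_Y^{b+1+e}F$ and $\partial_Yg=0$. Then $Wg=\kappa g$, where $\kappa=k-2e$. Hence $g^{12}/\Delta^\kappa$ is algebraic over $\C(J)$. Its coefficients lie in $K$, so it is algebraic over $K(J)$.

Let $\sigma:K\to\C$ be an embedding. The series $g^\sigma$ converges for $|q|<1$. Thus $g^\sigma/\eta^{2\kappa}$, where $\eta$ is Dedekind's function, is holomorphic on the upper half plane and algebraic over $\C(J)$. The group $\SL_2(\Z)$ permutes the finitely many meromorphic solutions of its minimal equation. So $g^\sigma$ is modular of weight $\kappa$ for a subgroup of finite index, and the same equation shows that it is meromorphic at the cusps.

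Next we remove the denominators. Comparing coefficients of $q$ shows that the scalar relating $g$ to $\partial_Y^{b+1+e}F$ lies in $K$. So $g$ lies in $K(E_2,E_4,E_6,F)$, and it is a quotient of two elements of $\cO[\![q]\!]$. Its coefficients therefore lie in $\cO[1/N_2]$ for some integer $N_2\ge1$. The $n$-th coefficient also lies in $\cO[1/n]$. Hence
\[
h=\sum_{(n,N_2)=1}n^{-e}a_nq^n\in\cO[\![q]\!].
\]
Each $h^\sigma$ is a linear combination of the translates $g^\sigma(\tau+c/N_2)$ with $c\in\Z$. So it too is modular for a subgroup of finite index and meromorphic at the cusps. The coordinates of $h$ in a $\Z$-basis of $\cO$ are linear combinations of the $h^\sigma$, and Theorem \ref{thm:cdt} applies to each of them. As $h$ is invariant under $\tau\mapsto\tau+1$, we conclude that it is modular on $\Gamma_1(N')$ for some multiple $N'$ of $NN_2$.

By \eqref{eqn:hecke} and Proposition \ref{prop:det},
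\begin{equation}\label{eqn:hecke-h}
U_\ell h+\epsilon(\ell)\ell^{\kappa-1}V_\ell h=\ell^{-e}a_\ell h\qquad(\ell\nmid N').
\end{equation}
Take a prime $\ell\equiv1\bmod N'$. Then the left side is $T_\ell h$. On forms for $\Gamma(N')$, this operator is defined by the integral matrices of determinant $\ell$ that are congruent to the identity modulo $N'$. So it commutes with $\SL_2(\Z)$, and each $\SL_2(\Z)$-translate of $h$ is an eigenvector. But $T_\ell$ multiplies the order of a pole at $\infty$ by $\ell$. Therefore $h$ is holomorphic at every cusp. It is not constant, so $\kappa\ge1$.

Finally let $\ell\nmid N'$ be any prime, and put $h'=\langle\ell\rangle h-\epsilon(\ell)h$. By \eqref{eqn:hecke-h},
\[
T_\ell h-\ell^{-e}a_\ell h=\ell^{\kappa-1}V_\ell h'.
\]
So both $h'$ and $V_\ell h'$ have level $N'$, which is prime to $\ell$. This forces $h'=0$, by \cite[Theorem 4.6.4]{Miyake} applied to each nebentypus component. Thus $h$ is an eigenform of weight $\kappa$ and nebentypus $\epsilon$, with eigenvalues $\ell^{-e}a_\ell$. Since $d_\ell=\epsilon(\ell)\ell^{2e+\kappa-1}$, the system is modular.
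\end{proof}

\subsection{}\label{subsec:conductors}
We now drop the assumption that the conductor is bounded.

\begin{theorem}\label{thm:density}
A moderate system with $\pi_\cP(x)\gg x/\log x$ is modular.
\end{theorem}

\begin{proof}
Modularity depends only on the $a_\ell$ an $d_\ell$. By Theorem \ref{thm:sparse}, it suffices to find $\cP'\subset\cP$ with $\pi_{\cP'}(x)\gg x/\log x$ on which the conductor is bounded.

Put $n=2\cdot([K:\Q]!)$. By Chebotarev's theorem, every element of the image of $\bar\rho_\fp$ has characteristic polynomial over $\F_\fp$. So its eigenvalues lie in $\F_{p^n}$. For fixed $\ell$, the density of the primes $p$ with $p^n\equiv1\bmod\ell^t$ tends to zero as $t\to\infty$. Hence there are an integer $t$ and a set $\cP'\subset\cP$, with $\pi_{\cP'}(x)\gg x/\log x$, such that every $\fp\in\cP'$ satisfies $p\ge5$, $p\notin S$ and $\ell^t\nmid p^n-1$ for all $\ell\in S$.

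Let $\fp\in\cP'$ and $\ell\in S$. The image of a decomposition group at $\ell$ is a finite solvable subgroup of $\GL_2(\overline\F_\fp)$. By Dickson's classification, it is reducible or its projective image is dihedral, $A_4$ or $S_4$. So $\bar\rho_\fp$ becomes triangular over an extension $E/\Q_\ell$ of degree at most $24$. Its diagonal characters, viewed as characters of $E^\times$, take values in $\F_{p^n}^\times$. They are therefore trivial on the $\ell^t$-th powers of the principal units, which form an open subgroup of $E^\times$. The wild inertia group of $E$ is pro-$\ell$, so it acts through the direct sum of these two characters.

There are only finitely many possibilities for $E$. Thus some open subgroup of the wild inertia group of $\Q_\ell$, independent of $\fp\in\cP'$, acts trivially. This subgroup contains a ramification group in the upper numbering, which bounds the exponent of the conductor at $\ell$.
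\end{proof}

\section{Questions and examples}\label{sec:examples}

\subsection{}
In Definition \ref{def:system}, one finite set $S$ serves for all $\fp$.

\begin{question}
Does Theorem A remain true if, for each $\fp$, the congruence is allowed to fail at a finite set of primes $\ell$ depending on $\fp$?
\end{question}

\begin{answer}
No.
\end{answer}

\begin{example}
For each odd prime $p$ choose any integer $i_p$, and put $\bar\rho_p=\omega^{i_p}\oplus\omega^{1-i_p}$. These representations are odd and have conductor one. Let $d_\ell=\ell$. Take the longest initial segment of the odd primes whose product is at most $\sqrt\ell$, and choose an integer $0\le a_\ell\le\sqrt\ell$ with $a_\ell\equiv\ell^{i_p}+\ell^{1-i_p}\bmod p$ for all $p$ in that segment. For each $p$, the congruence then holds for all large $\ell$.

By Chebotarev's theorem, any tail of the sequence $(a_\ell)$ determines all the $\bar\rho_p$. There are uncountably many choices of $(\bar\rho_p)$, and only countably many can come from a Tate twist of an eigenform.
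\end{example}

\subsection{}
The exponent $1/2$ in Theorem B enters only through Proposition \ref{prop:algebraic}. That step is not needed if $\kappa_\fp$ is bounded on an infinite subset of $\cP$. In that case Theorem C leaves finitely many possibilities for the eigenform and the twist on this subset. One of them occurs infinitely often, and the congruences for it are equalities.

However, Theorem C also allows $\kappa_\fp$ to be close to $p$. When $\bar\rho_\fp$ is reducible and wildly ramified at $p$, such a weight cannot in general be traded for a small one by changing the twist. We do not know how to exclude this for a very sparse set $\cP$.

\begin{question}
Is every moderate system of bounded conductor modular? Is this at least true when $\pi_\cP(x)\ge(\log x)^4$ for large $x$?
\end{question}

\end{document}
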